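# Exact transparency laws for polaron-polaritons in strongly interacting quantum gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive exact results for slow light in a Bose–Einstein condensate that interacts strongly with the spin wave, a problem so far treated in the ladder approximation. When the two-photon detuning equals the polaron energy, the absorption line keeps exactly the fraction $1-Z$ of its area, where $Z$ is the polaron residue. This holds for every control-field strength, and to all orders in both the interaction and the multiple scattering of light. For weak control fields, the polaron-polariton dispersion is the bare polariton dispersion averaged over the impurity momentum distribution. In an optically dense gas its damping is then set by Tan's contact rather than by $1-Z$. We also bound the absorption from both sides throughout the crossover to the bare polariton, and prove that the damping is non-monotonic.

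## I. Introduction

Electromagnetically induced transparency (EIT) converts a photon into a slow dark-state polariton, most of which is an atomic spin wave [2,3]. In a Bose–Einstein condensate (BEC), the atom carrying the spin wave is an impurity, and interactions tend to turn it into a Bose polaron [4,5].

Camacho-Guardian, Nielsen, Pohl and Bruun [1] studied the competition between these two quasiparticles in the ladder approximation. They found a polaron-polariton at weak control field, a bare polariton at strong control field, and a lossy regime in between. For weak control, and neglecting the reabsorption of scattered photons, they estimated that both the damping and the residual optical depth are proportional to $1-Z$. Theories of the same kind have since predicted flow above Landau's critical velocity [6] and related the damping to the tail of the polaron spectrum [7]. Other treatments use a Fröhlich model [8], or keep the correlations of the gas but reduce the impurity interaction to a mean-field shift [9]. The ladder approximation keeps a single excitation of the condensate and has no small parameter near a Feshbach resonance [10]. It has therefore been unclear which of its predictions survive at strong coupling.

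Here we express the optical response through properties of the exact polaron, without truncating its dressing cloud. The $1-Z$ estimates become identities for the *area* of the spectrum, valid at any control strength. At a fixed frequency they can fail by a large factor, and we derive the law that replaces them. We also establish the crossover to all orders in the interaction.

## II. Model

We use the Hamiltonian of Ref. [1], with $\hbar$ and the volume set to one:

$$
\begin{aligned}
\hat H={}&\hat H_b+\sum_{\mathbf p}\Big[(\epsilon_p+\epsilon_e)e^\dagger_{\mathbf p}e_{\mathbf p}+(\epsilon_p+\epsilon_c+\omega_{\rm cl})c^\dagger_{\mathbf p}c_{\mathbf p}+cp\,\gamma^\dagger_{\mathbf p}\gamma_{\mathbf p}\Big]\\
&+\sum_{\mathbf p}\Big[\Omega e^\dagger_{\mathbf p}c_{\mathbf p-\mathbf k_{\rm cl}}+g\sum_{\mathbf q}e^\dagger_{\mathbf p+\mathbf q}b_{\mathbf p}\gamma_{\mathbf q}+\text{h.c.}\Big]
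+\sum_{\mathbf p\mathbf p'\mathbf q}V(q)\,b^\dagger_{\mathbf p+\mathbf q}c^\dagger_{\mathbf p'-\mathbf q}c_{\mathbf p'}b_{\mathbf p}.
\end{aligned}\tag{1}
$$

Here $\epsilon_p=p^2/2m$, and $\hat H_b$ describes the interacting $|b\rangle$ atoms, of density $n$. One probe photon of momentum $\mathbf k\simeq\mathbf k_{\rm cl}$ enters the gas in its ground state. The one- and two-photon detunings are $\nu=ck-\epsilon_e$ and $\omega=ck-\epsilon_c-\omega_{\rm cl}$, which are $-\Delta$ and $-\delta$ in Ref. [1].

With $\Gamma$ the amplitude decay rate of $|e\rangle$, we define

$$\kappa=\frac{g^2n}{c\Gamma},\qquad \sigma=\frac{\Omega^2}{\Gamma},\qquad v_0=\frac{\sigma}{\kappa}.$$

These are the inverse absorption length, the bare EIT width and the bare group velocity ($v_0\ll c$). The bare optical depth of a length $L$ is $\mathrm{OD}_0=\kappa L$.

The control field maps states with one $|e\rangle$ atom one-to-one onto states with one $|c\rangle$ atom, so we represent both in the same Hilbert space. Absorbing the probe creates the normalized vector $\phi\propto\sum_{\mathbf p}e^\dagger_{\mathbf p+\mathbf k}b_{\mathbf p}|\mathrm{BEC}\rangle$. Two operators act on this space.

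The first, $H$, is the Hamiltonian of the $|c\rangle$ atom and the gas without light, measured from the ground-state energy of the gas and without $\epsilon_c+\omega_{\rm cl}$. Its spectral function is $A(E)=\langle\phi|\delta(E-H)|\phi\rangle$. We assume that the polaron is a nondegenerate eigenstate $\psi_P$ of $H$, with energy $E_P$ and residue $Z=|\langle\psi_P|\phi\rangle|^2\in(0,1)$. No gap is assumed.

The second, $H_e$, governs the $|e\rangle$ sector after all photon states except the incoming one have been eliminated in the Markov approximation. It contains atomic motion, spontaneous emission, dipole-dipole interactions and multiple scattering. Since emission only removes probability,

$$-\operatorname{Im}H_e\ge\Gamma'>0,\tag{2}$$

where $\operatorname{Im}H_e=(H_e-H_e^\dagger)/2i$. The rate $\Gamma'$ accounts for decay that the gas does not reabsorb, such as $|e\rangle\to|c\rangle$. We take $H_e$ to be bounded, as it is for any finite system with a momentum cutoff. Appendix E treats the unbounded case. We call this the *full model*.

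Reference [1] replaces $b_{\mathbf p}$ by $\sqrt n\,\delta_{\mathbf p0}$ at the photon vertex and describes the remaining emission by the rate $\Gamma$. If we also drop the motional energy in the $|e\rangle$ sector, which is about $0.05\,\Gamma$ there, we obtain the *condensate model*

$$H_e=-i\Gamma-Q\,\frac{\Gamma\kappa}{s-i/R},\qquad s=|\mathbf k+\mathbf p|-k,\qquad Q=1-|\phi\rangle\langle\phi|,\tag{3}$$

for which $\Gamma'=\Gamma$. Here $\mathbf p$ is the momentum of the impurity in state $|c\rangle$. The last term describes emission and reabsorption of a photon of momentum $\mathbf k+\mathbf p$, which escapes over a distance $R$. Reference [1] corresponds to $R\to\infty$. For finite $R$, Eq. (3) is bounded even in an infinite gas with zero-range interactions.

## III. Discussion

A dark state requires the atomic amplitude to be proportional to $\phi$, but only a fraction $Z$ of $\phi$ is the polaron. Tuning to $\omega=E_P$ makes this fraction transparent. The control field and the scattered light can shift the absorption of the remainder in frequency, but cannot change its total. Our central result for the full model is

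$$\boxed{\;\int_{-\infty}^{\infty}d\nu\;\mathrm{OD}(\nu,\omega=E_P)=(1-Z)\,\pi\Gamma\,\mathrm{OD}_0\quad\text{for every }\Omega\ne0.\;}\tag{4}$$

Without the control field the area is $\pi\Gamma\,\mathrm{OD}_0$.

The absorption at a given $\nu$ does depend on rescattering. An impurity that recoils by less than $\kappa$ forms a dark state with a photon of slightly different momentum, and remains protected. Only the high-momentum part of the dressing cloud causes loss, which is why Tan's contact appears.

A strong control field moves the absorption to the red side of the line. This restores the bare polariton at $\nu=0$, while the area in Eq. (4) stays fixed.

## IV. Field theory

The $|e\rangle$ and $|c\rangle$ amplitudes driven by the probe satisfy

$$(\nu-H_e)\psi_e-\Omega\psi_c=\phi,\qquad(\omega-H)\psi_c-\Omega\psi_e=0.\tag{5}$$

The photon self-energy is $g^2nF$ with $F=\langle\phi|\psi_e\rangle$. Since $H$ is the complete many-body Hamiltonian, Eq. (5) sums all interaction diagrams. As in Ref. [1], we define the optical depth from the on-shell susceptibility $\chi=-g^2nF/ck$:

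$$\mathrm{OD}=kL\operatorname{Im}\chi=-\mathrm{OD}_0\,\Gamma\operatorname{Im}F.\tag{6}$$

In the condensate model, the impurity self-energy $\Sigma$ and the light-induced damping $\Gamma_P$ are defined by

$$\frac1F=\nu+i\Gamma-\frac{\Omega^2}{\omega-\Sigma},\qquad\Gamma_P=-Z\operatorname{Im}\Sigma\big|_{\omega=E_P}.\tag{7}$$

The ladder approximation sets $\Sigma=n\mathcal T$, with $\mathcal T$ the scattering matrix. We work directly with Eq. (5).

## V. Polaron-polaritons

Put $\omega=E_P+\sigma x$ and $D=\nu-H_e$. Appendix B shows that in the full model, as $\Omega\to0$ at fixed $x$,

$$F\to\langle\phi|D^{-1}|\phi\rangle+\frac{\Gamma\langle\phi|D^{-1}|\psi_P\rangle\langle\psi_P|D^{-1}|\phi\rangle}{x-\Gamma\langle\psi_P|D^{-1}|\psi_P\rangle}.\tag{8}$$

The response thus has a single pole on the scale $\sigma$ whenever the polaron exists, however many excitations dress it.

Now take the condensate model with $\nu=0$ and $R\to\infty$. Then $\Gamma D^{-1}$ equals $-i$ on $\phi$, and $w(s)=s/(\kappa+is)$ on its orthogonal complement. Let $n_P(\mathbf p)$ be the impurity momentum distribution in $Q\psi_P$, which has total weight $1-Z$, and define real numbers $X$ and $W$ by

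$$X-iW=\int\frac{d^3p}{(2\pi)^3}\,n_P(\mathbf p)\,w(s).\tag{9}$$

Equation (8) becomes

$$\frac1{\Gamma F}=i-\frac{Z}{x-X+iW},\qquad\frac{\mathrm{OD}}{\mathrm{OD}_0}=1-\frac{Z(Z+W)}{(x-X)^2+(Z+W)^2}.\tag{10}$$

The transparency window has half-width $(Z+W)\sigma$, and the minimal optical depth is $\mathrm{OD}_0W/(Z+W)$. Its area is $\pi Z\sigma\,\mathrm{OD}_0$ for every $\kappa$.

To find the quasiparticle, consider a photon of momentum $\mathbf k+\mathbf q$ and put $s_0=|\mathbf k+\mathbf q|-k$. For $v_0\ll c$ its propagator has a pole where $cs_0+g^2nF=0$. By Eq. (10), this occurs at $x=X-iW+Zw(s_0)$, with all polaron quantities taken at total momentum $\mathbf q$. Hence

$$\omega(\mathbf q)=E_P(\mathbf q)+\langle\psi_{P,\mathbf q}|\,\sigma w(s)\,|\psi_{P,\mathbf q}\rangle.\tag{11}$$

The function $\sigma w(s)$ is the complex dispersion of the bare polariton, and Eq. (11) averages it over the impurity momentum.

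For $\kappa\to0$, the cloud contributes $-i\sigma(1-Z)$ and the pole moves with velocity $Zv_0$, as found in Ref. [1].

In the opposite limit, $\kappa$ and $k$ exceed all momenta in the cloud, and $\sigma w\to v_0p_z$ with $z$ along $\mathbf k$. The Hellmann–Feynman theorem gives $\langle p_z\rangle=m\,\partial E_P/\partial q_z$. The velocity at $\mathbf q=0$ is then $v_0m/m^*$, where $m^*$ is the polaron mass. The slowing is now set by the effective mass instead of the residue.

## VI. Light-induced damping

Equations (7) and (10) give the weak-control damping

$$\Gamma_P=\sigma W,\qquad W=\int\frac{d^3p}{(2\pi)^3}\,n_P(\mathbf p)\,\frac{s^2}{s^2+\kappa^2}\le1-Z.\tag{12}$$

The estimate $\Gamma_P=(1-Z)\sigma$ is therefore an upper bound, reached as $\kappa\to0$. In that limit the window has half-width $\sigma$ and is not narrowed. The narrowing to $Z\sigma$ described in Ref. [1] requires $W\ll Z$.

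For short-range interactions, $n_P(p)\to C/p^4$ at large $p$, where $C=4\pi m\,\partial E_P/\partial(-1/a)$ is Tan's contact and $a$ is the impurity scattering length [11]. When $\kappa$ lies in this tail, Appendix B gives

$$\Gamma_P\simeq f(k/\kappa)\,Cv_0,\qquad f(t)=\frac1{2\pi^2}\int_0^\infty\frac{u^2\,du}{(u+t)^2[(u-t)^2+1]}.\tag{13}$$

The limiting values are $f(0)=1/4\pi$ and $f(\infty)=1/8\pi$. The minimal optical depth saturates at $fCL/Z$ instead of growing with $\mathrm{OD}_0$. Equation (13) holds at any coupling. For small $a$, where $C=16\pi^2na^2$, and $k\gg\kappa$, it reduces to the collision rate $2\Gamma_P=4\pi a^2nv_0$.

The correction to the $1-Z$ estimate can be large. To second order in $a$, Appendix B gives

$$\frac{W}{1-Z}\le\frac{3\pi}{4\sqrt2\,\kappa\xi},\tag{14}$$

where $\xi=(8\pi na_B)^{-1/2}$ is the healing length and $a_B$ the scattering length of the gas. The parameters of Ref. [1] give $\kappa\approx23\,\mu\mathrm m^{-1}$. With $a_B$ equal to nine Bohr radii, $\kappa\xi\approx15$, and the damping is at most about a ninth of that estimate.

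The factor $1-Z$ is recovered exactly on integrating over $\nu$. Appendix A shows that in the full model, for all $\Omega\ne0$, real $\omega$ and $Y>0$,

$$\left|\int\frac{d\nu}{\pi\Gamma}\,\frac{Y^2}{Y^2+\nu^2}\,\frac{\mathrm{OD}}{\mathrm{OD}_0}-\int dE\,\frac{A(E)\,(\omega-E)^2}{(\omega-E)^2+\Omega^4/Y^2}\right|\le\frac{\|H_e\|}{Y}.\tag{15}$$

Setting $\omega=E_P$ and letting $Y\to\infty$ proves Eq. (4). Equation (15) also covers a finite scan of width $Y$, for which the two-photon resonance need only be met to well within $\Omega^2/Y$.

In the condensate model, the damping obeys a matching identity for all $\Omega\neq0$, $\kappa$ and $R$:

$$\int_{-\infty}^{\infty}d\nu\;\Gamma_P(\nu)=\pi\Omega^2(1-Z).\tag{16}$$

Moreover, $\Gamma_P(\nu)>0$ at every $\nu$. The integrated damping thus grows exactly as $\Omega^2$, even where the damping at $\nu=0$ is falling.

## VII. Regimes of light propagation

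Let $d=\kappa R$ be the optical depth seen by a scattered photon, and put $\Gamma_*=\Gamma\sqrt{1+d}$. Appendix C proves that in the condensate model, for all $\Omega\ne0$ and all real detunings,

$$\frac{\mathcal L}{1+d}\le\frac{\mathrm{OD}}{\mathrm{OD}_0}\le\mathcal L,\tag{17}$$

where

$$\mathcal L=\int dE\,A(E)\,\frac{\Gamma_*^2(\omega-E)^2}{\Gamma_*^2(\omega-E)^2+[\Omega^2-\nu(\omega-E)]^2}.\tag{18}$$

At $d=0$ the bounds coincide. They give the usual EIT line averaged over $A(E)$, analogous to the average over the ground-state Green's function in Ref. [9]. For $d>0$ they control all orders of rescattering using $A(E)$ alone.

Set $\omega=E_P$. Then $\mathcal L\le1-Z$, and the weight at energy $E$ absorbs near $\nu=-\Omega^2/(E-E_P)$. At $\nu=0$, $\mathcal L$ falls monotonically from $1-Z$ to zero as $\sigma_*=\Omega^2/\Gamma_*$ passes through the incoherent spectrum.

At unitarity the spectrum has the tail $A(E)\simeq4n/(m^{3/2}E^{5/2})$ [7,12]. This gives $\mathcal L\simeq2\sqrt2\,\pi n(m\sigma_*)^{-3/2}$ for large $\sigma_*$. The optical depth therefore falls as $\Omega^{-3}$ up to bounded factors, for any finite $d$. This confirms to all orders the exponent of the ladder theory [7].

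If the polaron is the lowest state of $H$ and $\nu\ge0$, Eq. (18) also gives

$$\frac{\mathrm{OD}}{\mathrm{OD}_0}\le(1-Z)\,\frac{\Gamma_*^2}{\Gamma_*^2+\nu^2}$$

for every $\Omega\neq0$. A sufficiently large blue detuning thus suppresses absorption along the whole crossover. The protective effect of this sign of detuning was found within a one-excitation theory in Ref. [6].

Finally, let the interaction have finite range, so that $h=(\omega-H)\phi$ has finite norm, and put $\bar E=\langle\phi|H|\phi\rangle$. Appendix D shows that in the full model, as $\Omega\to\infty$,

$$\Omega^2F\to-(\omega-\bar E),\qquad-\Omega^4\operatorname{Im}F\to\langle h|(-\operatorname{Im}H_e)|h\rangle.\tag{19}$$

The first limit is the response of a bare polariton with a mean-field shift. In the condensate model the remaining damping is

$$\Gamma_P\simeq\frac{Zn}{\sigma}\int\frac{d^3p}{(2\pi)^3}\,|V(p)|^2S(p)\left[1+\frac{d}{1+s^2R^2}\right],\tag{20}$$

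where $S$ is the static structure factor of the gas. Thus $\Gamma_P$ is positive for every $\Omega\neq0$, rises as $\Omega^2$ at weak control, and falls as $\Omega^{-2}$ at strong control. This proves the non-monotonic damping of Ref. [1] to all orders in the interaction.

## VIII. Concluding remarks

We have reduced slow light in a strongly interacting gas to properties of the polaron without light. The residue fixes the area of the absorption line, the momentum distribution fixes the weak-control quasiparticle, and the spectral function bounds the crossover. Equation (4) offers a measurement of $Z$ that needs no model of multiple scattering and no calibration of $\Omega$.

Three limitations remain. The polaron properties are inputs, which we do not compute at strong coupling. The bounds (17) separate for $d\gg1$, where they fix exponents but not prefactors. The condensate model omits, as does Ref. [1], the near-field dipole interaction between individual atoms, which may matter for $\kappa\gtrsim k$. Equations (4), (8), (15) and (19) do not rely on that omission.

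## Appendix A: Area laws

Let $\omega$ be real and $\Gamma_\nu=\Gamma'+\operatorname{Im}\nu>0$. Then $\operatorname{Im}D\ge\Gamma_\nu$, so that $-\operatorname{Im}D^{-1}\ge\Gamma_\nu/\|D\|^2$. The operator $\omega-H-\Omega^2D^{-1}$ is therefore invertible. Equation (5), with any source $j$ in place of $\phi$, has a unique solution $\psi_e=Gj$, which is analytic in $\nu$.

The second of Eqs. (5) shows that $\Omega\langle\psi_e|\psi_c\rangle=\langle\psi_c|(\omega-H)|\psi_c\rangle$ is real. The first then gives

$$\operatorname{Im}\langle\psi_e|j\rangle=\langle\psi_e|\operatorname{Im}D|\psi_e\rangle\ge\Gamma_\nu\|\psi_e\|^2,\qquad\text{so}\quad\|G\|\le1/\Gamma_\nu.\tag{A1}$$

For any $y$ in the domain of $H$, the pair $\psi_e=(\omega-H)y$, $\psi_c=\Omega y$ solves Eq. (5) with source $D(\omega-H)y-\Omega^2y$. By linearity,

$$Gj=(\omega-H)y+Gr,\qquad r=j-D(\omega-H)y+\Omega^2y.\tag{A2}$$

**Absorption.** Take $j=\phi$, $\nu=iY$ and $y=[iY(\omega-H)-\Omega^2]^{-1}\phi$. Define the contraction

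$$T=\frac{\omega-H}{\omega-H+i\Omega^2/Y}.$$

Then $(\omega-H)y=T\phi/iY$ and $r=H_eT\phi/iY$. Equations (A1) and (A2) give

$$|iYF(iY)-\langle\phi|T|\phi\rangle|\le\|H_e\|/Y.\tag{A3}$$

Since $F$ is bounded and analytic for $\operatorname{Im}\nu\ge0$, Poisson's formula reads

$$\operatorname{Re}[iYF(iY)]=\frac1\pi\int d\nu\,\frac{Y^2}{Y^2+\nu^2}\,[-\operatorname{Im}F(\nu)].\tag{A4}$$

The real part of Eq. (A3) now gives Eq. (15).

At $\omega=E_P$, $T$ converges strongly to $1-|\psi_P\rangle\langle\psi_P|$ as $Y\to\infty$, so $iYF(iY)\to1-Z$. The integrand in Eq. (A4) is nonnegative by Eq. (A1), and monotone convergence yields Eq. (4).

**Damping.** Take the condensate model at $\omega=E_P$. If $F$ vanished, Eq. (A1) would give $\psi_e=0$. Equation (5) would then make $\phi$ an eigenvector of $H$ at $E_P$, contrary to $Z<1$. Hence $F\neq0$.

Since $|F|\le\|\psi_e\|$, Eq. (A1) implies $\operatorname{Im}(1/F)\ge\Gamma+\operatorname{Im}\nu$. The function

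$$\frac{\Omega^2}{\omega-\Sigma}=\nu+i\Gamma-\frac1F$$

is therefore analytic for $\operatorname{Im}\nu>-\Gamma$, with nonpositive imaginary part. At $\nu=iY\to i\infty$ it behaves as $-iYZ/(1-Z)$. It is thus not constant, and its imaginary part is strictly negative by the maximum principle.

It follows that $\Sigma$ is analytic in the same half-plane, that $\operatorname{Im}\Sigma<0$, and that

$$iY[\Sigma(iY)-E_P]\to\Omega^2(1-Z)/Z.$$

The positive harmonic function $-\operatorname{Im}\Sigma$ is continuous up to the real axis and decays along the imaginary axis. It is therefore the Poisson integral of its boundary values. Applying Eq. (A4) to $\Sigma-E_P$ gives Eq. (16).

## Appendix B: Weak control field

**Line shape.** Define

$$u=D^{-1}(\phi+\alpha\psi_P),\qquad\alpha=\frac{\Gamma\langle\psi_P|D^{-1}|\phi\rangle}{x-\Gamma\langle\psi_P|D^{-1}|\psi_P\rangle}.$$

The denominator has positive imaginary part. The vector $u$ is independent of $\Omega$ and obeys $\Gamma\langle\psi_P|u\rangle=x\alpha$. The right-hand side of Eq. (8) is $\langle\phi|u\rangle$.

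Let $\Pi_<$ and $\Pi_>$ project on $0<|H-E_P|\le\varepsilon$ and $|H-E_P|>\varepsilon$. For $\sigma|x|<\varepsilon$, use Eq. (A2) with

$$y=\alpha\psi_P/\Omega^2+(\omega-H)^{-1}\Pi_>u.$$

Then $(\omega-H)y=u-\Pi_<u$ and $r=D\Pi_<u+\Omega^2(\omega-H)^{-1}\Pi_>u$. Therefore

$$|F-\langle\phi|u\rangle|\le\Big(1+\frac{\|D\|}{\Gamma'}\Big)\|\Pi_<u\|+\frac{\Omega^2\|u\|}{\Gamma'(\varepsilon-\sigma|x|)}.$$

Let $\Omega\to0$ and then $\varepsilon\to0$. Since $\|\Pi_<u\|\to0$ even for a gapless spectrum, Eq. (8) follows. The subsequent limit $R\to\infty$ in Eq. (9) holds by dominated convergence, because $\|\Gamma D^{-1}\|\le1$.

**Contact law.** First insert $n_P=C/p^4$ in Eq. (12), and integrate over $\mathbf k'=\mathbf k+\mathbf p$. The angular average of $|\mathbf k'-\mathbf k|^{-4}$ is $(k'^2-k^2)^{-2}$, and $s=k'-k$. Hence

$$W=\frac C{2\pi^2}\int_0^\infty\frac{k'^2\,dk'}{(k'+k)^2[(k'-k)^2+\kappa^2]}=\frac C\kappa f(k/\kappa).$$

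Now take the true $n_P$. Because $|s|\le p$, momenta $p<p_0$ contribute at most $p_0^2/\kappa$ to $\kappa W$. For the pure tail they contribute at most $Cp_0/2\pi^2\kappa$. Above $p_0$, the two distributions agree to a relative accuracy that vanishes as $p_0\to\infty$. Letting $\kappa\to\infty$ and then $p_0\to\infty$ proves Eq. (13).

We also have $f\le1/4\pi$. To see this, pair the points $u=t\pm z$ in Eq. (13). For $z<t$, their factors $u^2/(u+t)^2$ sum to at most $4/9+1/4<1$. For $z>t$ there is one point, whose factor is below 1. Thus $2\pi^2f\le\int_0^\infty dz/(1+z^2)=\pi/2$.

**Weak coupling.** With $E_p$ the Bogoliubov dispersion, second-order perturbation theory gives

$$n_P(p)=n\Big(\frac{4\pi a}m\Big)^2\frac{\epsilon_p/E_p}{(E_p+\epsilon_p)^2}\le\frac C{p^4}.$$

Hence $W\le C/4\pi\kappa$. The substitution $p=(\sqrt2/\xi)\sinh z$ gives

$$1-Z=\frac{\sqrt2\,C\xi}{\pi^2}\int_0^\infty dz\,e^{-2z}\sinh z=\frac{\sqrt2\,C\xi}{3\pi^2},$$

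in agreement with Ref. [13]. The ratio of these expressions is Eq. (14).

## Appendix C: Bounds at arbitrary control field

The argument is a form of the Schwarz–Pick lemma, similar in spirit to bounds on the permittivity of composites [14]. Put $\rho=\sqrt{1+d}$ and $\tau=(\rho-1)/(\rho+1)$.

For real $s$, the number $\kappa/(s-i/R)$ lies on the circle with diameter $[0,id]$. The normal operator $-H_e/\Gamma_*$ of Eq. (3) therefore has its spectrum on the circle with diameter $[i/\rho,i\rho]$. This is the circle $|z-i|=\tau|z+i|$. The vectors $a_\pm=(-H_e\pm i\Gamma_*)\psi_e$ consequently satisfy $\|a_-\|=\tau\|a_+\|$.

Equation (5) gives

$$a_\pm-\phi=\Omega^{-1}[\Omega^2-(\nu\mp i\Gamma_*)(\omega-H)]\psi_c.$$

It follows that $a_+-\mathcal Ua_-=(1-\mathcal U)\phi$, with the unitary operator

$$\mathcal U=\frac{\Omega^2-(\nu-i\Gamma_*)(\omega-H)}{\Omega^2-(\nu+i\Gamma_*)(\omega-H)}.$$

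The spectral theorem gives $\|(1-\mathcal U)\phi\|^2=4\mathcal L$. By the triangle inequality,

$$(1-\tau)\|a_+\|\le2\sqrt{\mathcal L}\le(1+\tau)\|a_+\|.$$

Equation (A1) gives

$$(1-\tau^2)\|a_+\|^2=\|a_+\|^2-\|a_-\|^2=-4\Gamma_*\operatorname{Im}F.$$

Since $(1+\tau)/(1-\tau)=\rho$, these relations imply $\mathcal L/\rho\le-\Gamma_*\operatorname{Im}F\le\rho\mathcal L$. Dividing by $\rho$ proves Eq. (17).

## Appendix D: Strong control field

For $j$ in the domain of $H$, the choice $y=-j/\Omega^2$ in Eq. (A2) gives

$$Gj=\Omega^{-2}(GD-1)(\omega-H)j.$$

Thus $Gj\to0$ on a dense set. Since $\|G\|\le1/\Gamma'$, it tends to zero for every $j$. Setting $j=\phi$ gives $\Omega^2\psi_e=GDh-h\to-h$ in norm. Together with Eq. (A1), this proves both limits in Eq. (19).

In the condensate model, Eq. (7) can be expanded as

$$\omega-\Sigma=-\Omega^2F-\Omega^2(\nu+i\Gamma)F^2+O(\Omega^{-4}).$$

Write $h=(\omega-\bar E)\phi-v$ with $v=QH\phi$. The terms $\Gamma(\omega-\bar E)^2$ cancel in the imaginary part, leaving

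$$-\Omega^2\operatorname{Im}\Sigma\to\langle v|(-\operatorname{Im}H_e)|v\rangle.$$

The impurity momentum in $v$ has the distribution $n|V(p)|^2S(p)$. On this subspace, Eq. (3) gives $-\operatorname{Im}H_e=\Gamma[1+d/(1+s^2R^2)]$. This proves Eq. (20).

## Appendix E: Removing the cutoffs

Let $H_e$ be unbounded, with $H_e+i\Gamma'$ maximally dissipative. This includes the model of Ref. [1] with $R=\infty$ and the motional energy retained. Give the $|c\rangle$ state a small decay rate $\eta=\operatorname{Im}\omega>0$. Then $(\omega-H)^{-1}$ is bounded, and

$$G=[D-\Omega^2(\omega-H)^{-1}]^{-1}$$

exists with $\|G\|\le1/\Gamma_\nu$. Let $P=|\psi_P\rangle\langle\psi_P|$. For $\omega=E_P+\lambda x$ with $\operatorname{Im}x>0$, dominated convergence gives

$$\lambda(\omega-H)^{-1}\to P/x\quad\text{strongly as }\lambda\to0.\tag{E1}$$

**Weak control.** Take $\lambda=\sigma$. The vector $u$ of Appendix B solves $(D-\Gamma P/x)u=\phi$. Hence

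$$\|\psi_e-u\|\le\frac\Gamma{\Gamma'}\,\big\|[\sigma(\omega-H)^{-1}-P/x]u\big\|\to0.$$

Equation (8) therefore holds for every $\operatorname{Im}x>0$.

**Area law.** Take $\nu=iY$ and $\lambda=\Omega^2/Y$. For any $u'$ in the domain of $H_e$,

$$\|iY\psi_e-u'\|\le\big\|\phi-[1+i\lambda(\omega-H)^{-1}]u'\big\|+\|H_eu'\|/Y.$$

Let $Y\to\infty$ using Eq. (E1), and then let $u'\to(1+iP/x)^{-1}\phi$. This gives $iYF\to1-Z+Zx/(x+i)$. By Eq. (A4), the normalized area in the window $Y$ tends to the real part of this number. It equals $1-Z$ in the limit $x\to0$, where detuning and decay are small compared with $\Omega^2/Y$.

**Strong control.** Put $\beta=\Gamma'+\Omega^2\eta/|\omega-H|^2$. The imaginary part of $\langle\psi_e|\phi\rangle$ gives $\langle\psi_e|\beta|\psi_e\rangle\le|F|$. The Cauchy–Schwarz inequality gives $|F|^2\le\langle\phi|\beta^{-1}|\phi\rangle\langle\psi_e|\beta|\psi_e\rangle$. Hence

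$$|F|\le\int dE\,\frac{A(E)}{\Gamma'+\Omega^2\eta/|\omega-E|^2}\to0\qquad(\Omega\to\infty).$$

Transparency therefore returns for every $\eta>0$, including for zero-range interactions and $R=\infty$.
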